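\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{Example}{\begin{example}\em}{\end{example}}

\def\Q{{\mathbb Q}}
\def\Ker{{\mathrm{Ker\,}}}
\def\Gr{Gr\"obner}
\def\lm{{\mathrm{lm}}}
\def\LM{{\mathrm{LM}}}
\def\SigmaGBasis{{\textsc{SigmaGBasis}}}

\begin{document}

\title[A short proof of the finiteness criterion]
{A short proof of the finiteness criterion for Gr\"obner bases
of partial difference ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short, self-contained proof of a criterion of Gerdt
and La Scala. It states that a partial difference ideal has a finite
difference \Gr\ basis and a Noetherian quotient algebra if its leading
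monomials include a pure shift of each unknown in each direction. Both
conclusions, and the termination of the completion procedure, are read off
from the finiteness of one kind of sequence. The proof uses no normal forms,
no Hilbert basis theorem and no theory of zero-dimensional ideals, and it
allows non-constant coefficients. We also identify the quotients defined by
linear relations without computing any S-polynomial.
\end{abstract}

\maketitle


\section{Introduction}

Difference algebra, which goes back to Ritt (see the monographs \cite{Co,Le}),
treats a system of difference equations as an ideal of the polynomial algebra
$P$ in all the shifts of the unknown functions. \Gr\ bases of such ideals were
developed in \cite{Ge,GR,LS}, and they have been applied to the analysis of
finite difference schemes \cite{Ge} and of ciphers \cite{LST}. Since there
are infinitely many shifts, $P$ is not Noetherian, and a \Gr\ basis may be
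infinite even up to shifts. Conditions that exclude this are therefore of
interest. Some were found for differential ideals in \cite{CF,Zo} and for
binomial difference ideals in \cite{CG}. The main result of Gerdt and La Scala
\cite{GLS} is a condition of this kind for partial difference ideals. If an
ideal $J$ has a pure shift of each unknown in each direction among its leading
monomials, then $J$ has a finite difference \Gr\ basis and $P/J$ is Noetherian.

The proof in \cite[Section 6]{GLS}, which is the only one known to us, works
in quotient algebras. It uses the reduction algorithm to identify $P/J$ with
a space of normal forms, and it obtains Noetherianity from Hilbert's basis
theorem. It counts the normal variables by the finiteness theorem for
zero-dimensional ideals \cite{CLO}. Finally, it applies Dickson's lemma in
a second quotient, by a monomial ideal, and lifts the resulting generators
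to $P$.

Here we stay in $P$ and prove one statement. Starting from the shifts of the
given elements of $J$, one can adjoin only finitely many polynomials in
succession if no new leading monomial may be a multiple of an earlier one.
Adjoining as many elements of $J$ as possible gives the finite basis. Doing
so in an arbitrary ideal containing $J$ gives Noetherianity, and letting the
completion procedure make the choices gives its termination. The notation
is fixed in Section 2, and the proof, which quotes no outside result,
is in Section 3.

The original argument is not long, and the gain is one of economy rather than
a new finiteness principle. The confinement to a finite set of variables is
the idea of \cite{GLS}. Our extraction of subsequences is the classical proof
of Dickson's lemma \cite{Di} (see \cite[Chapter 1]{Dr}), and the passage from
monomials to ideals is due to Gordan \cite{Go}. Hillar and Sullivant
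\cite[Theorem 2.12]{HS} and Draisma \cite[Chapter 2]{Dr} argue in the same
way for monoid actions under which divisibility up to the action is
a well-partial-order on all monomials. That hypothesis fails for shifts, and
Proposition \ref{completion} below is a relative form of their argument.

In Section 4 we treat the linear relations that are used in \cite{GLS} to study
ideals with a finite abelian group of symmetries (see also \cite{St}). There
one homomorphism replaces Buchberger's criterion and the separate analysis
of three cases. Section 5 contains two examples, the second of which shows
that the criterion includes Dickson's lemma. Some closing comments are
in Section 6.


\section{Difference polynomials and their \Gr\ bases}

In this section we recall the definitions, with the notation of \cite{GLS}.
Let $K$ be a field, and let $P$ be for the moment a polynomial algebra over $K$
in any set of variables. A {\em monomial ordering} of $P$ is a well-ordering
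$\prec$ of its monomials such that $m\prec m'$ implies $tm\prec tm'$ for every
monomial $t$. We write $\lm(f)$ for the greatest monomial of $f\neq 0$.
For $S\subset P$ we put $\lm(S) = \{\lm(f)\mid 0\neq f\in S\}$, and $\LM(S)$
is the ideal generated by $\lm(S)$. A monomial thus lies in $\LM(S)$ exactly
when some element of $\lm(S)$ divides it.

\begin{definition}
Let $J\subset I$ be ideals of $P$. A set $G\subset I$ is a {\em \Gr\ basis}
of $I$ if $\lm(I)\subset\LM(G)$. It represents a {\em \Gr\ basis of $I/J$}
if $J\cup G$ is a \Gr\ basis of $I$. The variables outside $\lm(J)$ are called
the {\em normal variables} of $J$.
\end{definition}

\begin{proposition}
\label{generate}
A \Gr\ basis $G$ of an ideal $I$ generates $I$.
\end{proposition}

\begin{proof}
Otherwise, take $f\in I\setminus\langle G\rangle$ with least leading monomial.
Cancelling its leading term by a multiple of an element of $G$ gives an element
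of $I\setminus\langle G\rangle$ with a smaller one.
\end{proof}

Now let $\Sigma$ be the free commutative monoid on $\sigma_1,\ldots,\sigma_r$,
and let it act on $K$ by field endomorphisms. If the action is trivial, $K$ is
called a {\em field of constants}. The {\em algebra of partial difference
polynomials} is
\[
P = K[x_i(\sigma)\mid 1\leq i\leq n,\ \sigma\in\Sigma],
\]
on which $\Sigma$ acts by the ring endomorphisms that extend its action on $K$
and satisfy $\tau\cdot x_i(\sigma) = x_i(\tau\sigma)$. A {\em $\Sigma$-ideal}
is an ideal stable under $\Sigma$, and $\langle F\rangle_\Sigma$ denotes the
ideal generated by $\Sigma\cdot F$. We fix any {\em monomial $\Sigma$-ordering},
that is, a monomial ordering for which $m\prec m'$ implies
$\sigma\cdot m\prec\sigma\cdot m'$. Since endomorphisms of a field are
injective, we have $\lm(\sigma\cdot f) = \sigma\cdot\lm(f)$ for all $f\neq 0$.

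\begin{definition}
A subset $G$ of a $\Sigma$-ideal $I$ is a {\em \Gr\ $\Sigma$-basis} of $I$
if $\Sigma\cdot G$ is a \Gr\ basis of $I$.
\end{definition}


\section{The finiteness criterion}

We first prove a statement in which the shifts play no role, and then apply it
to the shifts of finitely many difference polynomials.

\subsection{Arbitrary sets of variables}

In this subsection $P$ is any polynomial algebra over $K$ with a monomial
ordering.

\begin{definition}
Let $S\subset P$. A sequence $g_1,g_2,\ldots$ of non-zero polynomials is
{\em irredundant over $S$} if
$\lm(g_k)\notin\LM(S\cup\{g_1,\ldots,g_{k-1}\})$ for every $k$.
\end{definition}

\begin{proposition}[Finite completion]
\label{completion}
Let $S\subset P$ be such that only finitely many variables lie outside $\lm(S)$.
Then every irredundant sequence over $S$ is finite. Consequently, every ideal
$I\supset S$ has a \Gr\ basis $S\cup G$ with $G$ finite.
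\end{proposition}

\begin{proof}
The leading monomials of an irredundant sequence involve only the finitely many
variables outside $\lm(S)$. Suppose that the sequence is infinite, and let $y$
be one of these variables. Keep a term whose leading monomial has the least
exponent of $y$, then a term with the least exponent among the later ones,
and so on. Along the resulting infinite subsequence the exponent of $y$ never
decreases. After doing this for each of these variables in turn, we are left
with a subsequence whose first leading monomial divides the second.
This contradicts irredundancy.

Now build an irredundant sequence by appending elements of $I$ for as long
as possible. The process stops at a finite set $G$, and its stopping means
that $\lm(I)\subset\LM(S\cup G)$.
\end{proof}

\subsection{$\Sigma$-ideals}

From now on $P$ is the algebra of partial difference polynomials. The next
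result comprises Proposition 6.10 and Corollary 6.11 of \cite{GLS}, together
with the conclusions of Proposition 6.4 and Corollary 6.8 there.

\begin{theorem}[Finiteness criterion]
\label{main}
A $\Sigma$-ideal $J\subset P$ has finitely many normal variables if and only if
there are integers $d_{ij}\geq 0$ such that
\begin{equation}
\label{cond}
x_i(\sigma_j^{d_{ij}})\in\lm(J)\qquad (1\leq i\leq n,\ 1\leq j\leq r).
\end{equation}
In this case:
\begin{itemize}
\item[(i)] $J$, and every $\Sigma$-ideal containing it, has a finite \Gr\
$\Sigma$-basis;
\item[(ii)] every ideal of $P/J$ has a finite \Gr\ basis, and $P/J$ is
Noetherian.
\end{itemize}
\end{theorem}

\begin{proof}
If $J$ has finitely many normal variables, then for given $i,j$ the variables
$x_i(\sigma_j^d)$, $d\geq 0$, cannot all be normal. Conversely, assume
(\ref{cond}) and choose $F = \{f_{ij}\}\subset J$ with
$\lm(f_{ij}) = x_i(\sigma_j^{d_{ij}})$. Since
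$x_i(\tau\sigma_j^{d_{ij}}) = \lm(\tau\cdot f_{ij})$, every variable outside
the finite set
\begin{equation}
\label{box}
Y = \{x_i(\sigma_1^{a_1}\cdots\sigma_r^{a_r})\mid 1\leq i\leq n,\
0\leq a_j < d_{ij}\ \text{for all}\ j\}
\end{equation}
belongs to $\lm(\Sigma\cdot F)\subset\lm(J)$. Hence the normal variables lie
in $Y$, and Proposition \ref{completion} applies both to $S = \Sigma\cdot F$
and to $S = J$.

Let $I\supset J$ be an ideal. The first choice of $S$ gives a \Gr\ basis
$(\Sigma\cdot F)\cup G$ of $I$ with $G$ finite. If $I$ is a $\Sigma$-ideal, then
$F\cup G$ is a finite \Gr\ $\Sigma$-basis, which proves (i). The second choice
gives a finite \Gr\ basis of $I/J$. It generates $I/J$ by Proposition
\ref{generate}, which proves (ii).
\end{proof}

Note that the proof of (ii) uses only the finiteness of the set of normal
variables. It is therefore valid for ideals of any polynomial algebra with
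a monomial ordering, which covers the setting of \cite[Subsection 6.1]{GLS}.
In that paper cosets are represented by normal forms. This makes no difference,
because the elements adjoined to $S = J$ have their leading monomials outside
$\lm(J)$, and so they share them with their normal forms. One can also see
directly that the normal variables generate the algebra $P/J$. Indeed, the least
monomial whose coset is not a polynomial in them would contain a non-normal
variable. It would then lie in $\lm(J)$ and be congruent to a linear
combination of smaller monomials, which is a contradiction.

We turn to the procedure \SigmaGBasis\ of \cite[Section 3]{GLS}. It maintains
a finite set $G\subset P$ and a finite set $B$ of pairs of elements of $G$, and
it stops when $B$ is empty. Each pass removes a pair $(f,g)$ from $B$ and runs
through the coprime $\sigma,\tau\in\Sigma$ for which $\sigma\cdot\lm(f)$ and
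$\tau\cdot\lm(g)$ share a variable. The S-polynomial of $\sigma\cdot f$ and
$\tau\cdot g$ is reduced to an element $h$ such that $h = 0$ or
$\lm(h)\notin\LM(\Sigma\cdot G)$. A non-zero $h$ is inserted in $G$, and finitely
many pairs are then added to $B$.

\begin{corollary}[Termination]
If at some step $\lm(G)$ contains a variable $x_i(\sigma_j^{d_{ij}})$ for all
$i,j$, then \SigmaGBasis\ stops, in whatever order the pairs are selected.
\end{corollary}

\begin{proof}
Let $G_0$ be the value of $G$ at that step. All variables outside the set
(\ref{box}) lie in $\lm(\Sigma\cdot G_0)$. The elements inserted afterwards form
an irredundant sequence over $\Sigma\cdot G_0$, so they are finite in number.
After the last insertion each pass makes $B$ smaller. Each pass is also finite:
a shared variable gives $\sigma\alpha = \tau\beta$ with $x_i(\alpha)$ in $\lm(f)$
and $x_i(\beta)$ in $\lm(g)$, and coprimality forces $\sigma\mid\beta$ and
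$\tau\mid\alpha$.
\end{proof}


\section{Quotients defined by linear relations}

In this section, on which the proof of Theorem \ref{main} does not depend,
we recover Proposition 6.12 and the isomorphisms of Section 7 of \cite{GLS}.
Assume that $K$ is a field of constants, so that
$Q = K[\sigma_1,\ldots,\sigma_r]$ acts linearly on $P$. For all $i,j$ take
a monic polynomial $g_{ij}\in K[\sigma_j]$ of degree $d_{ij}\geq 0$, and put
\[
f_{ij} = g_{ij}\cdot x_i(1),\qquad F = \{f_{ij}\},\qquad
J = \langle F\rangle_\Sigma.
\]
Every monomial $m$ satisfies $m\preceq\sigma\cdot m$, since otherwise
$m\succ\sigma\cdot m\succ\sigma^2\cdot m\succ\cdots$. Thus
$x_i(\tau)\preceq x_i(\sigma)$ whenever $\tau\mid\sigma$, and in particular
$\lm(f_{ij}) = x_i(\sigma_j^{d_{ij}})$. Consider the $Q$-module
\[
V = \bigoplus_{1\leq i\leq n}\ \bigotimes_{1\leq j\leq r}
K[\sigma_j]/\langle g_{ij}\rangle,
\]
where $\sigma_j$ acts on the $j$-th factor of each summand by multiplication,
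that is, by the companion matrix of $g_{ij}$. To each variable
$x_i(\sigma_1^{a_1}\cdots\sigma_r^{a_r})$ we attach the class of
$\sigma_1^{a_1}\otimes\cdots\otimes\sigma_r^{a_r}$ in the $i$-th summand.
This identifies the set $Y$ of (\ref{box}) with a basis of $V$. Hence the
symmetric algebra of $V$ is $R = K[Y]$, and we let $\Sigma$ act on $R$ through
its action on $V$. The assignment extends to a $K$-algebra homomorphism
$\varphi:P\to R$ which commutes with $\Sigma$ and fixes each element of $R$.

For $r = 1$, La Scala and Tiwari \cite[Section 2]{LST} obtain such a homomorphism
from a \Gr\ basis, also for non-linear relations. We argue in the opposite
direction.

\begin{proposition}
\label{linear}
The set $F$ is a \Gr\ $\Sigma$-basis of $J$, and $\varphi$ induces an isomorphism
$P/J\to R$ which commutes with $\Sigma$.
\end{proposition}

\begin{proof}
We have $\varphi(f_{ij}) = 0$, so $J\subset\Ker\varphi$. The remainder of
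$\sigma_j^a$ modulo $g_{ij}$ has degree at most $a$. Hence $\varphi(x_i(\sigma))$
is a linear combination of variables $x_i(\tau)$ with $\tau\mid\sigma$, and so,
for any monomial $m$, all monomials of $\varphi(m)$ are $\preceq m$. It follows
that if $\lm(f)\in R$, the leading term of $f$ survives in $\varphi(f)$.
The leading monomial of a non-zero element of $\Ker\varphi$ therefore contains
a variable outside $Y$, and such a variable lies in $\lm(\Sigma\cdot F)$.
Thus $\Sigma\cdot F$ is a \Gr\ basis of $\Ker\varphi$, and Proposition
\ref{generate} gives $\Ker\varphi = J$.
\end{proof}

If one wants only finiteness, the shape of $V$ is irrelevant. Let $V$ be any
finite dimensional $Q$-module, for instance a representation of a finite abelian
group with $r$ generators. Let $\varphi$ be a homomorphism from $P$ onto the
symmetric algebra of $V$ which commutes with $\Sigma$ and maps each $x_i(1)$
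into $V$. If $\chi_j\in K[\sigma_j]$ is the characteristic polynomial of
$\sigma_j$ on $V$, then $\chi_j\cdot x_i(1)\in\Ker\varphi$ by the Cayley--Hamilton
theorem. So $\Ker\varphi$ satisfies (\ref{cond}), and the preimage in $P$ of every
invariant ideal has a finite \Gr\ $\Sigma$-basis.


\section{Two examples}

The first example shows that, for non-linear relations, the set $G$ in the proof
of Theorem \ref{main} may be non-empty even when $J = \langle F\rangle_\Sigma$.

\begin{Example}
Let $K = \Q$, $n = 1$, $r = 2$, and write $x(a,b)$ for
$x_1(\sigma_1^a\sigma_2^b)$. Order the variables first by $a + b$ and then by $a$,
and take the lexicographic ordering of monomials. Let
$J = \langle f_1,f_2\rangle_\Sigma$, where
\[
f_1 = x(1,0) - x(0,0)^2,\qquad f_2 = x(0,1) + x(0,0).
\]
Here $Y = \{x(0,0)\}$. The identity
\[
\sigma_1\cdot f_2 - \sigma_2\cdot f_1 - f_1 - (x(0,1) - x(0,0))f_2 = 2x(0,0)^2
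\]
shows that an irredundant sequence in $J$ over $\Sigma\cdot\{f_1,f_2\}$ can begin
with $x(0,0)^2$. A second term would have leading monomial $1$ or $x(0,0)$,
and so it would have the form $c + c'x(0,0)$. Consider the homomorphism
$P\to\Q[\varepsilon]/\langle\varepsilon^2\rangle$ that sends $x(0,b)$ to
$(-1)^b\varepsilon$ and all other variables to $0$. It vanishes on $J$, but on no
non-zero polynomial of that form. Hence the sequence stops, and
$\{f_1,f_2,x(0,0)^2\}$ is a \Gr\ $\Sigma$-basis of $J$.
\end{Example}

The second example shows that any proof of the criterion must prove or quote
something at least as strong as Dickson's lemma.

\begin{Example}
Let $A$ be any set of monomials different from $1$ in $x_1(1),\ldots,x_n(1)$.
The ideal $J$ generated by $A$ and by all $x_i(\sigma)$ with $\sigma\neq 1$ is
a proper $\Sigma$-ideal, and it satisfies (\ref{cond}) with $d_{ij} = 1$. Let $H$
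be a finite \Gr\ $\Sigma$-basis of $J$. Each element of $A$ is divisible by some
$\sigma\cdot\lm(h)$ with $h\in H$. Then necessarily $\sigma = 1$, and $\lm(h)$
is itself a multiple of an element of $A$. So $A$ has a finite subset which
contains a divisor of each element of $A$, and this is Dickson's lemma.
\end{Example}


\section{Conclusions and further directions}

We have derived the criterion of Gerdt and La Scala, for arbitrary coefficients
and arbitrary monomial $\Sigma$-orderings, from three elementary steps. The shifts
of the given leading monomials cover all but finitely many variables, an
irredundant sequence in those variables is finite, and a \Gr\ basis generates its
ideal. Normal forms remain useful for computing in $P/J$, but they play no part
in its finiteness properties.

The extraction of subsequences gives no estimate for the size of the basis.
It would be useful to bound this size in terms of the $d_{ij}$ and of the degrees
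and orders of a given set of generators. The question raised in \cite{GLS}
of finding conditions for the ascending chain property on $\Sigma$-ideals alone
is not addressed by our argument.


\end{document}
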